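# A short proof of the J-property for abelian extensions of semisimple graded CR algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altomani and Nacinovich proved that the partial complex structure of a Levi–Tanaka extension of a semisimple graded CR algebra is given by an inner derivation. They deduced a criterion for a graded module to carry a CR structure. We give a short proof from Weyl's theorem and the representation theory of $\mathfrak{sl}_2$. It treats all modules at once and does not require them to be transitive, nondegenerate or fundamental. We then recover the criterion.

## 1. Statement and previous work

All Lie algebras and modules are finite-dimensional over $\mathbb R$ or $\mathbb C$. Gradings are by $\mathbb Z$, and $V_-=\bigoplus_{p<0}V_p$.

A *graded CR algebra* is a graded Lie algebra $\mathfrak s$ with a linear map $j:\mathfrak s_{-1}\to\mathfrak s_{-1}$ such that
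$$j^2=-1,\qquad [jX,jX']=[X,X'],\qquad [A,jX]=j[A,X]\qquad (X,X'\in\mathfrak s_{-1},\ A\in\mathfrak s_0).$$
A graded $\mathfrak s$-module $\mathfrak l$ is

- *fundamental* if $\mathfrak l_{p-1}=\mathfrak s_{-1}\mathfrak l_p$ for all $p<0$;
- *nondegenerate* if no nonzero vector of degree $-1$ is killed by $\mathfrak s_{-1}$;
- *transitive* if no nonzero vector of degree $p\ge0$ is killed by $\mathfrak s_{-1}$.

These words apply to a graded Lie algebra through its adjoint module.

**Throughout, $\mathfrak s$ is a fundamental semisimple graded CR algebra and $\mathfrak l$ is a graded $\mathfrak s$-module.** A *CR structure* on $\mathfrak l$ is a linear map $J:\mathfrak l_{-1}\to\mathfrak l_{-1}$ such that $j\oplus J$ makes the abelian extension $\mathfrak s\ltimes\mathfrak l$ a graded CR algebra. Explicitly, $J^2=-1$, $J$ commutes with $\mathfrak s_0$, and
$$X(Jv)=-(jX)v,\qquad J(Xu)=(jX)u\qquad (X\in\mathfrak s_{-1},\ v\in\mathfrak l_{-1},\ u\in\mathfrak l_0).\tag{1}$$

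Suppose that the field is $\mathbb R$, that $\mathfrak l$ is transitive and has a CR structure, and that $\mathfrak s\ltimes\mathfrak l$ is fundamental and nondegenerate. Then $\mathfrak s\ltimes\mathfrak l$ is called a *partial Levi–Tanaka extension*. The *Levi–Tanaka extension* $\mathfrak g$ is the maximal transitive graded CR algebra with negative part $\mathfrak m=\mathfrak s_-\ltimes\mathfrak l_-$. By construction, $\mathfrak g_0$ consists of the degree-zero derivations of $\mathfrak m$ that commute with $j\oplus J$ on $\mathfrak m_{-1}$. One says that $\mathfrak g$ has the *J-property* if some element of $\mathfrak g_0$ acts on $\mathfrak m_{-1}$ as $j\oplus J$.

**Theorem A.** *Let $J$ be a CR structure on any graded $\mathfrak s$-module $\mathfrak l$. There are an element $Z\in\mathfrak s_0$ and a degree-zero $\mathfrak s$-endomorphism $T$ of $\mathfrak l$ such that*
$$j=\operatorname{ad}Z\ \text{ on }\mathfrak s_{-1},\qquad J=Z+T\ \text{ on }\mathfrak l_{-1}.$$
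*Hence $j\oplus J$ extends to a degree-zero derivation of $\mathfrak s\ltimes\mathfrak l$. In particular, every Levi–Tanaka extension has the J-property.*

### Previous work

Medori and Nacinovich [MN2] proved the J-property for $\mathfrak s$ itself. The last sentence of Theorem A is the main theorem of Altomani and Nacinovich [AN, Theorem 3.11]. Our assumption that $\mathfrak s$ is fundamental is part of their definition of a Levi–Tanaka extension. For later work on the J-property, see [AMN] and [S]. I know of no other proof of their theorem.

The proof in [AN] has four stages.

1. It reduces to the case where $\mathfrak g$ has no semisimple ideal, using a graded Levi decomposition of $\mathfrak g$ (Proposition 3.3).
2. It splits $\mathfrak l$ into irreducible CR modules and reformulates the problem for these (Propositions 2.5 and 2.7, Lemma 3.12).
3. It treats complex irreducible modules by partitioning their weights and examining monomials in root vectors (Lemmas 3.13–3.15).
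4. It descends to $\mathbb R$, separately for components of real and of quaternionic type.

### What is new

The relations (1) describe how $J$ interacts with $\mathfrak s_{-1}$. We show that they force a similar relation for $\mathfrak s_1$ in every module, by an argument inside a single $\mathfrak{sl}_2$ (Lemma 2). With that relation, the graph of $J-Z$ generates the required endomorphism in one step (Lemma 3).

This removes the structure theory of $\mathfrak g$, the reduction to irreducible modules, the partition of the weights, and the case distinction by type. It also shows that the three hypotheses on $\mathfrak l$ are unnecessary.

Some ingredients are borrowed. Lemma 1 is the result of [MN2], reproved here. The form $Z+T$ of the answer is from [AN], as is the observation $f^2\mathfrak l_0=0$ in Lemma 2. Lemma 3 is an instance of the principle that a graded object is controlled by its local part (compare [K]). It takes the place of the reordering of monomials in [AN].

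Section 2 is the complete proof of Theorem A. Section 3 deduces the criterion of [AN]. The appendix, which neither section needs, treats the two structure theorems for $\mathfrak g$ in [AN].

## 2. Proof of Theorem A

Besides the root decomposition and the fact that derivations of $\mathfrak s$ are inner, we use two textbook facts [H, §§6–7].

**(W)** Every submodule of an $\mathfrak s$-module has a complement (Weyl). A graded submodule of a graded module therefore has a graded complement: take the kernel of the degree-zero component of an equivariant projection onto it.

**(S)** Let $e,h,f$ be the standard basis of $\mathfrak{sl}_2(\mathbb C)$, with $f$ the lowering operator. In any module, $f$ kills no nonzero vector of positive weight, and every vector of weight $\le-2$ lies in the image of $f^2$.

To find $Z$ and $T$ we may work over $\mathbb C$. In the real case, complexify, and take the real parts of the resulting $Z$ and $T$.

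**Lemma 1.** *The algebra $\mathfrak s$ is generated by $\mathfrak s_{-1}+\mathfrak s_0+\mathfrak s_1$. There is a unique $Z$ in the centre of $\mathfrak s_0$ with $\operatorname{ad}Z=j$ on $\mathfrak s_{-1}$.*

*Proof.* The grading derivation is $\operatorname{ad}E$ for a semisimple element $E$. Choose a Cartan subalgebra $\mathfrak h\ni E$, so that $\mathfrak h\subset\mathfrak s_0$ and a root $\alpha$ has degree $\alpha(E)$. Choose a base $B$ of simple roots of degree $\le0$. Since $\mathfrak s_{-1}$ generates $\mathfrak s_-$, a root of degree $\le-2$ is a sum of two positive roots. So all simple roots have degree $0$ or $-1$, which proves the first claim.

Write $B=B_0\sqcup B_{-1}$ accordingly. Then $\mathfrak s_0$ is generated by $\mathfrak h$ and the root vectors of $\pm B_0$, and the $\mathfrak s_0$-module $\mathfrak s_{-1}$ is generated by the root vectors of $B_{-1}$. Since $j$ commutes with $\mathfrak h$, it acts on the root space of each $\alpha\in B_{-1}$ by a scalar $\varepsilon_\alpha$. The conditions on $Z$ thus say exactly that $Z\in\mathfrak h$, that $\alpha(Z)=0$ on $B_0$, and that $\alpha(Z)=\varepsilon_\alpha$ on $B_{-1}$. They have a unique solution. ∎

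**Lemma 2.** *For $Y\in\mathfrak s_1$ and $w\in\mathfrak l_{-2}$ we have $J(Yw)=[Z,Y]w$.*

*Proof.* We may take $Y=e$ to be a root vector. Complete it to an $\mathfrak{sl}_2$-triple $e,h,f$ with $h\in\mathfrak h$ and $f\in\mathfrak s_{-1}$ a root vector. Then $jf=[Z,f]=\varepsilon f$ and $[Z,e]=-\varepsilon e$, where $\varepsilon=\pm i$. By (1),
$$f(J+\varepsilon)=0\ \text{ on }\mathfrak l_{-1},\qquad Jf=\varepsilon f\ \text{ on }\mathfrak l_0 .$$
Hence $2\varepsilon f^2=f(J+\varepsilon)f=0$ on $\mathfrak l_0$. So no nonzero vector of $\mathfrak l_{-2}$ lies in the image of $f^2$.

We may take $w\ne0$ to be an eigenvector of $h$. By (S), its weight is at least $-1$. As $J$ commutes with $h$, the vector $(J+\varepsilon)ew$ has positive weight. It is killed by $f$, so it is zero by (S). Thus $J(ew)=-\varepsilon ew=[Z,e]w$. ∎

The next lemma does not involve a CR structure on $\mathfrak l$.

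**Lemma 3.** *Let $T:\mathfrak l_d\to\mathfrak l_d$ be a linear map that commutes with $\mathfrak s_0$ and with all products $YX$, where $Y\in\mathfrak s_1$ and $X\in\mathfrak s_{-1}$. Then $T$ extends to a degree-zero $\mathfrak s$-endomorphism of $\mathfrak l$.*

*Proof.* The graph $\Gamma_d\subset\mathfrak l_d\oplus\mathfrak l_d$ of $T$ is stable under $\mathfrak s_0$ and all $YX$, hence also under $XY=YX+[X,Y]$. Inside $\mathfrak l\oplus\mathfrak l$, put
$$\Gamma_{p+1}=\mathfrak s_1\Gamma_p\quad(p\ge d),\qquad \Gamma_{p-1}=\mathfrak s_{-1}\Gamma_p\quad(p\le d).$$
Each $\Gamma_p$ is $\mathfrak s_0$-stable. We have $\mathfrak s_{-1}\Gamma_{d+1}\subset\Gamma_d$, and for $p>d$ induction gives
$$\mathfrak s_{-1}\Gamma_{p+1}\subset\mathfrak s_1\mathfrak s_{-1}\Gamma_p+\mathfrak s_0\Gamma_p\subset\mathfrak s_1\Gamma_{p-1}+\Gamma_p=\Gamma_p .$$
Symmetrically, $\mathfrak s_1\Gamma_{p-1}\subset\Gamma_p$ for $p\le d$. By Lemma 1, $\Gamma=\bigoplus_p\Gamma_p$ is a submodule.

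Let $C$ be a graded complement to $\Gamma\cap(0\oplus\mathfrak l)$ in $\Gamma$. This intersection vanishes in degree $d$, so $C_d=\Gamma_d$. Thus $C$ is the graph of a degree-zero $\mathfrak s$-map that extends $T$ to a graded submodule of $\mathfrak l$. Extend it by zero on a graded complement. ∎

*Proof of Theorem A.* Put $T=J-Z$ on $\mathfrak l_{-1}$. It commutes with $\mathfrak s_0$. For $X\in\mathfrak s_{-1}$ and $Y\in\mathfrak s_1$, (1) and Lemma 2 give
$$XT=-[Z,X]-XZ=-ZX\ \text{ on }\mathfrak l_{-1},\qquad TY=[Z,Y]-ZY=-YZ\ \text{ on }\mathfrak l_{-2}.$$
Therefore
$$TYX=-YZX=YXT\quad\text{on }\mathfrak l_{-1}.$$
By Lemma 3, $T$ extends to a degree-zero $\mathfrak s$-endomorphism of $\mathfrak l$.

Over either field, such an endomorphism, extended by zero on $\mathfrak s$, is a derivation of $\mathfrak s\ltimes\mathfrak l$. So $\operatorname{ad}Z+T$ is a degree-zero derivation equal to $j\oplus J$ in degree $-1$. It commutes there with $j\oplus J$, so its restriction to $\mathfrak m$ belongs to $\mathfrak g_0$ whenever $\mathfrak g$ is defined. ∎

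## 3. Which modules carry a CR structure

From now on $Z$ is the element of Lemma 1. By uniqueness, it is real when $\mathfrak s$ is real.

**Corollary B.** *Let $\mathfrak l$ be transitive, nondegenerate and fundamental. Then $\mathfrak l$ has a CR structure if and only if $Z+T=0$ on $\mathfrak l_0\oplus\mathfrak l_{-2}$ for some degree-zero $\mathfrak s$-endomorphism $T$ of $\mathfrak l$.*

*Proof.* For any degree-zero $\mathfrak s$-endomorphism $T$, the operator $D=Z+T$ commutes with $\mathfrak s_0$ and satisfies
$$DX-XD=jX\qquad(X\in\mathfrak s_{-1}).\tag{2}$$

Given a CR structure, take $T$ from Theorem A. By (1) and (2), $DX=0$ on $\mathfrak l_{-1}$ and $XD=0$ on $\mathfrak l_0$. As $\mathfrak l$ is fundamental and transitive, $D$ vanishes on $\mathfrak l_{-2}$ and on $\mathfrak l_0$.

Conversely, if $D$ vanishes there, then (2) gives (1) for $J=D|_{\mathfrak l_{-1}}$. Applying (1) twice gives $XJ^2v=(j^2X)v=-Xv$. So $J^2=-1$ by nondegeneracy. ∎

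**For the rest of this section, $\mathfrak l$ is irreducible, with $\mathfrak l_{-1}\neq0$ and $\mathfrak l_{-2}\ne0$.**

The hypotheses of Corollary B then follow from the Poincaré–Birkhoff–Witt theorem (PBW). A nonzero vector of degree $p$ killed by $\mathfrak s_{-1}$ generates a submodule lying in degrees $\ge p$, so $p\le-2$. Also, the top component of $\mathfrak l$ generates $\mathfrak l$ under $\mathfrak s_{-1}$, so $\mathfrak l$ is fundamental.

Every element $k$ of the division algebra $\operatorname{End}_{\mathfrak s}(\mathfrak l)$ has degree zero, because its other homogeneous components are nilpotent $\mathfrak s$-endomorphisms. The map $T$ of Corollary B is central in this algebra, because $[T,k]$ vanishes on $\mathfrak l_{-2}$. The eigenvalues of $Z$ are imaginary, since weights are rational combinations of simple roots. So for a real module, $T=0$ in real or quaternionic type, and $T\in i\mathbb R$ in complex type. This is the condition in [AN, Proposition 3.19].

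Now let $\mathfrak s$ and $\mathfrak l$ be complex. Regarding them as real, as in [AN], gives no further CR structures: $j$ is complex-linear because it commutes with $\operatorname{ad}(iE)$, and then $J$ is complex-linear by (1) and nondegeneracy.

Let $R^\pm$ be the set of roots $\alpha$ of degree $-1$ with $\alpha(Z)=\pm i$, and put $B^\pm=B\cap R^\pm$. By Schur's lemma, the degree operator of $\mathfrak l$ differs from $E$ by a scalar. So the set $P$ of weights is the disjoint union of the sets $P_p$ of weights of $\mathfrak l_p$.

**Corollary C** ([AN, Theorem 3.20]). *The following are equivalent.*

(i) *$\mathfrak l$ has a CR structure.*

(ii) *$Z$ acts on $\mathfrak l_0\oplus\mathfrak l_{-2}$ as a scalar $c$.*

(iii) *For $\lambda\in P_{-2}$, $\alpha,\alpha'\in R^+$ and $\beta,\beta'\in R^-$, none of $\lambda-\alpha-\alpha'$, $\lambda-\beta-\beta'$, $\lambda\pm(\alpha-\beta)$ is in $P$.*

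(iv) *There is a partition $P_{-1}=P^+\sqcup P^-$ such that, for each sign $\sigma$,*
$$(P^\sigma\pm B_0)\cap P\subset P^\sigma,\qquad (P^\sigma+B^\sigma)\cap P=\emptyset,\qquad (P^\sigma-B^{-\sigma})\cap P=\emptyset .$$

*Proof.* (i)⇔(ii). Use Corollary B and Schur's lemma.

(ii)⇒(iii). Each listed element would be a weight of degree $0$ or $-2$ with value $c\pm2i$ at $Z$.

(iii)⇒(ii). Let $X\in\mathfrak s_{-1}$ and $Y\in\mathfrak s_1$ be root vectors. Either $YX$ commutes with $Z$, or it shifts weights by some $\pm(\alpha-\beta)$ and so vanishes on $\mathfrak l_{-2}$. By Lemma 3 with $d=-2$ and Schur's lemma, $Z$ is a scalar $c$ on $\mathfrak l_{-2}$.

For $\mu\in P_0$, transitivity and nondegeneracy give roots $\gamma,\gamma'$ of degree $-1$ with $\mu+\gamma+\gamma'\in P_{-2}$. By (iii), one is in $R^+$ and the other in $R^-$. Hence $\mu(Z)=c$.

(ii)⇒(iv). By nondegeneracy, every $\lambda\in P_{-1}$ has $\lambda(Z)=c\pm i$. Put it in $P^\pm$ accordingly. The three conditions follow by evaluating at $Z$.

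(iv)⇒(i). Let $\mathfrak l^\pm$ be the sum of the weight spaces of $P^\pm$, and put $J=\pm i$ on $\mathfrak l^\pm$. By the first condition, $J$ commutes with $\mathfrak s_0$. Hence the elements $X\in\mathfrak s_{-1}$ that satisfy (1) form an $\mathfrak s_0$-submodule. For a root vector $X$ of $B^\sigma$, the other two conditions give $X\mathfrak l^\sigma=0$ and $X\mathfrak l_0\subset\mathfrak l^\sigma$, so $X$ satisfies (1). These root vectors generate $\mathfrak s_{-1}$. ∎

**Remark.** In [AN], (i) reads "$\mathfrak s\ltimes\mathfrak l$ is a partial Levi–Tanaka extension", which also requires $\mathfrak s\ltimes\mathfrak l$ to be nondegenerate. For this the kernel of the representation must be nondegenerate. That assumption is tacit in [AN], and it holds if $\mathfrak s$ is nondegenerate or $\mathfrak l$ is faithful.

Under this assumption the two versions of (i) agree. It suffices to show that
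$$N=\{X\in\mathfrak s_{-1}:[X,\mathfrak s_{-1}]=0,\ X\mathfrak l_{-1}=0\}$$
lies in the kernel. The space $N$ is $\mathfrak s_0$-stable and commutes with $\mathfrak s_-$. By PBW, the ideal $\mathfrak a$ it generates has $\mathfrak a_-=N$. Since $N$ kills $\mathfrak l_{-1}$ and $\mathfrak l_{-2}=\mathfrak s_{-1}\mathfrak l_{-1}$, the quotient $\mathfrak l_{\ge-2}/\mathfrak l_{\ge-1}$ is a nonzero $\mathfrak a$-module. It is killed by $N$, hence by $\mathfrak a$. By Weyl's theorem $\mathfrak l$ has nonzero $\mathfrak a$-invariants. They form an $\mathfrak s$-submodule, so $\mathfrak a\mathfrak l=0$.

## Appendix. The structure of the prolongation

Theorems 3.8 and 3.9 of [AN] describe $\mathfrak g$ when it has no nonzero semisimple ideal, for irreducible and for general $\mathfrak l$ respectively. We give a short proof of the first and a counterexample to the second as stated in the arXiv version.

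Let $\mathfrak s\ltimes\mathfrak l$ be a partial Levi–Tanaka extension with $\mathfrak s$ transitive. We use Tanaka's theorem [T, MN1]: $\mathfrak g$ is finite-dimensional, and every transitive graded CR algebra with negative part $\mathfrak m$ embeds in $\mathfrak g$ by a graded map that is the identity on $\mathfrak m$. Since $\mathfrak g_0$ contains the grading derivation, ideals of $\mathfrak g$ are graded. By transitivity, every nonzero ideal has a nonzero negative part.

**Proposition D.** *If $\mathfrak l$ is irreducible and $\mathfrak g$ is not semisimple, then $\mathfrak g=(\mathfrak s\oplus K)\ltimes\mathfrak l$, where $K=\operatorname{End}_{\mathfrak s}(\mathfrak l)$. The nilradical of $\mathfrak g$ is $\mathfrak l$.*

The cases $K=\mathbb R$, $\mathbb C$ and $\mathbb H=\mathbb R\oplus\mathfrak{su}(2)$ are the three cases of [AN, Theorem 3.8].

*Proof.* By Section 3, $K$ has degree zero and commutes with $J$. So $(\mathfrak s\oplus K)\ltimes\mathfrak l$ is a transitive graded CR algebra, and it embeds in $\mathfrak g$.

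Let $\mathfrak a\neq0$ be a solvable ideal of $\mathfrak g$. It meets $\mathfrak s$ trivially and is stable under $1\in K$, which acts on $\mathfrak m$ as the projection onto $\mathfrak l_-$. Hence $0\ne\mathfrak a_-\subset\mathfrak l_-$, and $\mathfrak l\subset\mathfrak a$ by irreducibility.

Applying this to the nilradical $\mathfrak n\ne0$ and to its centre gives $\mathfrak l\subset\mathfrak n$, $\mathfrak n_-=\mathfrak l_-$ and $[\mathfrak n,\mathfrak l]=0$. A graded $\mathfrak s$-complement to $\mathfrak l$ in $\mathfrak n$ lies in degrees $\ge0$, and its lowest component commutes with $\mathfrak m_{-1}$. So this complement is zero and $\mathfrak n=\mathfrak l$.

Since $[\mathfrak g,\operatorname{rad}\mathfrak g]\subset\mathfrak n$, the algebra $\mathfrak g/\mathfrak l$ is reductive. Its grading is inner, so its components of degrees $p$ and $-p$ have equal dimension. Its negative part is $\mathfrak s_-$. Therefore a graded $\mathfrak s$-complement $\mathfrak c$ to $\mathfrak s\oplus\mathfrak l$ in $\mathfrak g$ lies in degree $0$.

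It follows that $\mathfrak s_{-1}$ kills $\mathfrak c$. So does the ideal it generates in $\mathfrak s$, which is all of $\mathfrak s$ by transitivity. Each element of $\mathfrak c$ thus acts on $\mathfrak s\ltimes\mathfrak l$ as an element of $K$, and equals that element by transitivity of $\mathfrak g$. ∎

**A reducible example.** This example comes from the Doubrov–Zelenko computation of the symmetries of the trivial system of ODEs of orders $2$ and $3$ [DZ, Proposition 2].

Let $W=\mathbb Cx\oplus\mathbb Cy$, $\mathfrak s=\mathfrak{sl}(W)$ and $\mathfrak l=W\oplus S^2W$, all regarded as real. Give $x,y$ degrees $-1,-2$, and give $x^2,xy,y^2$ degrees $-1,-2,-3$. Then $\mathfrak s_{-1}=\mathbb Cf$ with $fx=y$. Taking $j=i$ and $J=-i$ gives a partial Levi–Tanaka extension.

Consider
$$\mathfrak{sp}_4(\mathbb C)\ltimes\mathbb C^4=\bigl(S^2W\oplus\mathfrak{gl}(W)\oplus S^2W^*\bigr)\ltimes(W\oplus W^*),$$
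with $S^2W^*$ in degrees $1,2,3$ and $x^*,y^*$ in degrees $0,1$. It is transitive and has negative part $\mathfrak m$. Its degree-zero part is spanned over $\mathbb C$ by the diagonal matrices and $x^*$. The element $x^*$ commutes with $f$ and $x$ and sends $x^2$ into $\mathbb Cx$. So the degree-zero part commutes with $j\oplus J$, and $\mathfrak g$ contains $\mathfrak{sp}_4(\mathbb C)$.

Suppose $\mathfrak g$ has a simple ideal $\mathfrak a$, so that $\mathfrak g=\mathfrak a\oplus\mathfrak b$ as a sum of ideals. The algebra $\mathfrak g_0$ contains the projections onto the two summands of $\mathfrak l$, and $i$ times the grading derivation. Hence each of the lines $\mathbb Cf$, $\mathbb Cx$, $\mathbb Cx^2$ lies in $\mathfrak a$ or in $\mathfrak b$. As $f$ commutes with neither $x$ nor $x^2$, all three lie in the same ideal. The other ideal has no negative part and is zero, so $\mathfrak g$ is simple. But $y$ commutes with $\mathfrak m$, so by PBW it generates an ideal in degrees $\ge-2$. That ideal misses $y^2$, a contradiction.

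Thus $\mathfrak g$ has no nonzero semisimple ideal, yet $\mathfrak s=\mathfrak{sl}_2(\mathbb C)$ is not a Levi factor of $\mathfrak g$, contrary to [AN, Theorem 3.9]. The J-property holds for this example all the same, by Theorem A.
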